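\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\PV}{\,\mathrm{P}\!\!\int}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{CAUSALITY, THE $Q^2$-DEPENDENT POMERON INTERCEPT\\
AND A CAUSAL VERSION OF THE CKMT MODEL}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The CKMT model describes $F_2$ and its logarithmic slopes by means of a
Pomeron intercept that depends on $Q^2$. We determine which dependences are
compatible with causality, the spectral condition and positivity. The answer
is one linear inequality, both necessary and sufficient, which involves the
high-energy exponent $\Delta_*$ of the current commutator. The CKMT intercept
satisfies it exactly when $\Delta_*\ge0.304\ldots$, and its part below
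$2$~GeV$^2$ alone requires $\Delta_*\ge0.276$ (to three digits). Neither the
CKMT formula nor its continuation by fixed-order QCD evolution is causal.
Finally, we construct a causal structure function which reproduces the CKMT
formula and both of its slopes with arbitrarily small error, uniformly down to
$x=0$ and $Q^2=0$.
\end{abstract}

\section{The CKMT model}

In the CKMT model \cite{ckmt} the proton structure function is the sum
$F_2^{C}=F_S+F_{NS}$ of a Pomeron term and a secondary reggeon term:
\begin{equation}
F_S=A\,x^{-\Delta_C}(1-x)^{n+4}\Big(\frac{Q^2}{Q^2+a}\Big)^{1+\Delta_C},\qquad
F_{NS}=B\,x^{1-\alpha_R}(1-x)^{n}\Big(\frac{Q^2}{Q^2+b}\Big)^{\alpha_R}.
\label{ckmt}
\end{equation}
Here $A,B>0$, and two of the exponents vary with the virtuality:
\begin{equation}
\Delta_C(Q^2)=\Delta_0+\frac{\delta\,Q^2}{Q^2+\Delta_2},\qquad
\delta=\Delta_0\Delta_1,\qquad
n(Q^2)=\frac32\Big(1+\frac{Q^2}{Q^2+c}\Big).
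\label{deltac}
\end{equation}
A fit to photoproduction and low-$Q^2$ data, with $\chi^2/d.o.f.=106.95/167$,
gave \cite{km,mkp} $\Delta_0=0.09663$, $\Delta_1=1.9533$, $\alpha_R=0.415$
and, in GeV$^2$, $\Delta_2=1.1606$, $a=0.2628$, $b=0.3840$, $c=3.5489$. Our
numbers come from inserting these values in closed formulae. No new fit is
made. Merino, Kaidalov and Pertermann \cite{mkp,kmp} used (\ref{ckmt}) up to
$Q_0^2=2$~GeV$^2$ and NLO evolution above. In this way they described the
slopes $dF_2/d\ln Q^2$ (the Caldwell-plot) and $d\ln F_2/d\ln(1/x)$.

Let $p$ and $q$ be the proton and photon momenta, $M$ the proton mass,
$\nu=p\cdot q$, and $w=2\nu-Q^2=Q^2(1-x)/x$. We use (\ref{ckmt}) above the
pion threshold, $w\ge w_0\simeq0.28$~GeV$^2$, and set $F_2^C=0$ below it. In
these variables
\begin{equation}
F_S=\frac{AQ^2\,w^{\Delta_C}}{(Q^2+a)^{1+\Delta_C}}
\Big(1+\frac{Q^2}{w}\Big)^{\Delta_C-n-4},\qquad
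F_{NS}=\frac{BQ^2\,w^{\alpha_R-1}}{(Q^2+b)^{\alpha_R}}
\Big(1+\frac{Q^2}{w}\Big)^{\alpha_R-1-n}.
\label{wform}
\end{equation}

The model regards $\Delta_C$ as an effective power. Running intercepts also
appear in the ALLM parametrization \cite{allm} and in the scale-dependent
Regge poles of Dosch and Ferreira \cite{df}; see \cite{csn} for the present
state of the data. Whether a true Regge singularity can move with $Q^2$ has
been disputed. Cudell, Donnachie and Landshoff \cite{cdl} argued from the
analyticity of Feynman graphs that it cannot, and two-Pomeron fits
\cite{tensor} keep their intercepts fixed. Cudell, Martynov and Soyez
\cite{cms} found that $t$-channel unitarity leaves room for additional
singularities whose position depends on $Q^2$. Causality has been applied to
structure functions through the Jost--Lehmann--Dyson representation
\cite{bvt,ss,ghlr}. We know of no earlier criterion that decides which
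functions $\Delta(Q^2)$ it allows.

Such a criterion is proved in sections 2 and 3 and applied to the model in
section 4. The causal version of the model is built in section 5.

\section{Causal structure functions at small $x$}

Write $F_2=\nu W_2$, where $W_2(p,q)$ is the invariant function of the
spin-averaged current commutator, defined for all real $q$. We call
$F_2\not\equiv0$ a \emph{causal structure function} if it comes from a $W_2$
with the following standard properties:
\begin{itemize}
\item $W_2$ is Lorentz invariant, and is a real, odd, tempered distribution
in $q$.
\item Its Fourier transform vanishes at spacelike separations. This follows
from the locality of the current \cite{bvt}.
\item $W_2=0$ for $2|\nu|<Q^2$, and $\nu W_2\ge0$ for $Q^2>0$.
\end{itemize}
The \emph{intercept} $\Delta(Q^2)\ge-1$ is defined by
\begin{equation}
1+\Delta(Q^2)=\limsup_{\nu\to\infty}
\frac{\ln\big(1+\int_0^\nu F_2\,d\nu'\big)}{\ln\nu}.
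\label{intercept}
\end{equation}
It equals $\Delta$ if $F_2=x^{-\Delta+o(1)}$, but no Regge form is assumed.

Let $p_E=(E,0,0,\sqrt{E^2-M^2})$. We say that $F_2$ has \emph{growth}
$\Delta_*\ge0$ if, for every Schwartz function $f$ and every $\epsilon>0$,
\begin{equation}
\int d^4q\,f(q)\,W_2(p_E,q)=O\big(E^{\Delta_*-1+\epsilon}\big),
\qquad E\to\infty .
\label{growth}
\end{equation}
Thus $1+\Delta_*$ bounds the effective spin exchanged at all virtualities,
timelike ones included. Boosts act polynomially on Schwartz norms, so every
causal structure function has some finite growth.

For a bounded function $\Delta$ define
\begin{equation}
D[\Delta](Q^2)=\Delta(Q^2)+Q^2\PV_0^\infty dk^2\,
\frac{\Delta(Q^2)-\Delta(k^2)}{(Q^2-k^2)^2}.
\label{D}
\end{equation}
This is a distribution in general, and an ordinary principal value wherever
$\Delta$ is $C^2$.

\medskip\noindent{\bf Result 1.} \emph{Let $0\le\Delta_*<1$, and let
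$\Delta\ge-1$ be bounded and measurable. The following are equivalent.}
\begin{itemize}
\item[(a)] \emph{$\Delta$ is, for almost all $Q^2$, the intercept of a causal
structure function of growth $\Delta_*$.}
\item[(b)] \emph{$D[\Delta]\le\Delta_*$ on $0<Q^2<\infty$.}
\item[(c)] \emph{For some measure $\mu\ge0$ and almost all $Q$,}
\begin{equation}
\Delta(Q^2)=\Delta_*-\int_0^\infty\ln\Big|\frac{Q+k}{Q-k}\Big|\,d\mu(k).
\label{rep}
\end{equation}
\end{itemize}
\emph{Moreover, for any $\Delta_*\ge0$, the intercept of a causal structure
function of growth $\Delta_*$ is at most $\Delta_*$ and satisfies (b) and (c).}
\medskip

The rest of this section proves the last sentence and (b)$\Rightarrow$(c). We
use units $M=1$. The letter $C$ denotes constants that may change from line to
line.

\paragraph{The amplitude at imaginary energy.}
Split the Fourier transform of $W_2$ into a rotation invariant retarded part
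and its reflection. The Laplace transform $T(p,q)$ of the retarded part is
holomorphic, with tempered bounds, in the tube where $\im q$ lies in the
forward cone \cite{vlad}. We normalize it by $T(p,q)-T(p,-q)=2\pi iW_2$ for
real $q$.

At fixed $Q^2>0$, the rest-frame vectors with $q_\perp=0$, $q_0+q_3=\xi$,
$q_0-q_3=-Q^2/\xi$ and $\im\xi>0$ lie in the tube and cover the half-plane
$\im\nu>0$. This gives the classical forward dispersion relation \cite{bot},
$T=\int d\nu'^2\,W_2/(\nu'^2-\nu^2)$, with a finite number of subtractions
independent of $Q^2$. It also defines $F_2$ at each $Q^2>0$ as a positive
measure in $\nu$.

Imaginary values of $\nu$ were used to study small $x$ in \cite{hmn}. Here we
take $q=(iQ,\mathbf 0)$ and put $T_E(Q)=T(p_E,q)$, so that $\nu=iEQ$. The
function $T_E$ is holomorphic in the whole half-plane $\re Q>0$. Fix an
integer $N$ larger than $\Delta_*$ and than the number of subtractions, and set
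\[
\cA_E(Q)=\sum_{l=0}^N(-1)^l\binom Nl\,T_{E\sqrt{l+1}}(Q).
\]
This finite difference in $E^2$ removes the subtraction terms. For real $Q$,
\begin{equation}
\cA_E(Q)=2\,N!\int_0^\infty d\nu\,F_2\,
\frac{(E^2Q^2)^N}{\prod_{l=1}^{N+1}(\nu^2+lE^2Q^2)} .
\label{AE}
\end{equation}
Locally uniformly in $Q>0$, the kernel lies between two positive multiples of
$E^{-2}\min\{1,(E/\nu)^{2N+2}\}$. Since $F_2\ge0$, a sum over dyadic intervals
of $\nu$ gives
\begin{equation}
\limsup_{E=2^i\to\infty}\frac{\ln\cA_E(Q)}{\ln E}=\Delta(Q^2)-1 .
\label{expo}
\end{equation}
The only exceptions are the $Q$ at which $F_2$ vanishes for all $\nu$. They
are zeros of $\cA_E$ and hence isolated.

\paragraph{A bound at complex $Q$.}
We show next that, uniformly on compact subsets of $\re Q>0$,
\begin{equation}
\cA_E(Q)=O\big(E^{\Delta_*-1+\epsilon}\big).
\label{bound}
\end{equation}
By (\ref{growth}) and the Banach--Steinhaus theorem, the distributions
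$E^{1-\Delta_*-\epsilon}W_2(p_E,\cdot)$ are bounded by a single Schwartz norm.
The same is true of their Fourier transforms. For large $d$, the derivative
$\partial_Q^dT_E$ is a constant times that Fourier transform evaluated on
\[
\theta(X_0)\,X_0^d\,e^{-QX_0}\,\chi(|\mathbf X|/X_0),
\]
where $\chi$ is smooth, equals 1 on $[0,2]$ and vanishes beyond 3. Indeed, in
any given Schwartz norm and for $d$ large enough, this function is a limit of
test functions supported in $X_0>0$. There the commutator and its retarded
part coincide. Hence $\partial_Q^d\cA_E$ obeys (\ref{bound}), and $\cA_E$
obeys it up to a polynomial in $Q$ of degree less than $d$.

To bound the polynomial, let $q^\pm=q_0\pm q_3$. In (\ref{growth}) take
$f\ge0$ equal to 1 on the set $\frac12\le q^-\le3$, $|q^+|\le\frac1{10}$,
$\frac12\le q_\perp^2\le3$, and supported close to it. On this support $Q^2$
and $\nu$ are positive. The change of variables
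$(q^-,q_\perp^2)\to(\nu,Q^2)$ has Jacobian $p^+/2\simeq E$, so positivity gives
\[
\int_1^2dQ^2\int_E^{2E}d\nu\,F_2=O(E^{\Delta_*+1+\epsilon}).
\]
By (\ref{AE}), $\int_1^2\cA_E\,dQ^2=O(E^{\Delta_*-1+\epsilon})$. The
polynomial therefore has this bound in $L^1$ on an interval. Its degree is
fixed, so it has the same bound on every compact set. This proves
(\ref{bound}).

\paragraph{The inequality.}
Put $z=t+iy=\ln Q$, which ranges over the strip $|y|<\pi/2$. The functions
$\ln|\cA_E|/\ln E+1-\Delta_*$, with $E=2,4,8,\dots$, are subharmonic. By
(\ref{bound}) they are locally uniformly bounded above, and their upper limit
$u$ is nonpositive. For such a sequence the Brelot--Cartan theorem
\cite[Sec.~3.4]{ransford} states that the upper semicontinuous regularization
$u^*$ is subharmonic and equals $u$ outside a polar set. A polar set meets a
line in a set of zero length. By (\ref{expo}), $\Delta\le\Delta_*$, and
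$G=-u^*$ is a nonnegative superharmonic function which equals
$g=\Delta_*-\Delta$ almost everywhere on the real axis.

In the variable $t$ one has $\Delta_*-D[\Delta]=\frac\pi2\Lambda g$, where
\begin{equation}
\Lambda g(t)=\frac2\pi\,g(t)+\frac1\pi\PV\frac{g(t)-g(s)}{\sinh^2(t-s)}\,ds .
\label{Lambda}
\end{equation}
So (b) is a consequence of the following property.
\begin{itemize}
\item[(P)] \emph{If $G\ge0$ is superharmonic in the strip and equals a bounded
function $g$ almost everywhere on the axis, then $\Lambda g\ge0$.}
\end{itemize}
To prove (P), convolve in $t$ with a nonnegative test function. We may then
assume that $g$ is smooth with bounded derivatives, and that $G=g$ on the
whole axis. The minimum principle in each half of the strip gives
\[
G(t\pm iy)\ge(P_y*g)(t),\qquad
P_y(t)=\frac1\pi\,\frac{\sin2y}{\cosh2t-\cos2y},\qquad 0<y<\frac\pi2 .
\]
This Poisson kernel has integral $1-2y/\pi$. The ratio $P_y(t)/y$ is at most
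$1/(\pi\sinh^2t)$ and tends to this value as $y\to0$. Hence
$P_y*g=g-y\Lambda g+o(y)$, uniformly in $t$. The mean of $G$ over a circle of
radius $r$ about $t$ is then at least $g(t)-(2r/\pi)\Lambda g(t)+o(r)$. It
cannot exceed $g(t)$, and (P) follows.

To pass from (b) to (c) we use the Green function of the strip,
\begin{equation}
\cG(z)=\ln\Big|\coth\frac z2\Big|=\frac12\ln\frac{\cosh t+\cos y}{\cosh t-\cos y},
\qquad \int\cG(t+iy)\,dt=\pi\Big(\frac\pi2-|y|\Big).
\label{green}
\end{equation}
It is positive and decreases with $|t|$ and with $|y|$. On the axis its
Fourier transform is $\pi\tanh(\pi\omega/2)/\omega$, while $\Lambda$ has the
multiplier $\omega\coth(\pi\omega/2)$. Both kernels decay exponentially, so
for every bounded $g$
\begin{equation}
g=\cG*\mu,\qquad \mu=\frac1\pi\Lambda g=\frac2{\pi^2}\big(\Delta_*-D[\Delta]\big).
\label{mu}
\end{equation}
Under (b), $\mu$ is a positive measure, and (\ref{mu}) is (\ref{rep}) written
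in the variable $\ln k$.

The proof also shows that \emph{if $\Delta(Q^2)=\Delta_*$ at one virtuality,
then $\Delta=\Delta_*$ at almost all of them}, because $u^*$ then attains its
maximum. For a singularity that saturates (\ref{growth}), this confirms the
$Q^2$-independence advocated in \cite{cdl}.

\section{Structure functions with a given intercept}

It remains to prove (c)$\Rightarrow$(a). The two tools introduced for this
purpose will be used again in section 5.

\paragraph{Analyticity at fixed $w$ implies causality.}
Let $0\le\Delta_*<1$. Let $\rho(w,Q^2)$ be measurable in $w$, zero for
$w<w_0$, and holomorphic for $Q^2\notin(-\infty,0]$. Suppose that
\begin{equation}
|\rho|\le Cw^{\Delta_*-1},\qquad \rho\ge0\ \text{ for }Q^2>0,\qquad \rho\not\equiv0 .
\label{rho}
\end{equation}
\emph{Then $F_2=\nu Q^2\rho(2\nu-Q^2,Q^2)$ is a causal structure function of
growth $\Delta_*$.} To see this, define
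\begin{equation}
T=Q^2\int_{w_0}^\infty dw\,\rho(w,Q^2)
\Big[\frac1{w-\zeta_+}+\frac1{w-\zeta_-}\Big],\qquad
\zeta_\pm=(q\pm p)^2-M^2 .
\label{T}
\end{equation}
In the estimates we may assume $\Delta_*>0$, since (\ref{growth}) allows an
extra $\epsilon$.

For $k$ in the tube and $\lambda\ge0$, factorization in the rest frame of
$\im k$ gives $|\lambda-k^2|\ge(\im k)^2$. Hence $T$ is holomorphic in the
forward and backward tubes. Splitting the integral at $w=2|\zeta_\pm|$ gives
\begin{equation}
|T|\le C|Q^2|\sum_\pm\Big(1+\frac{|\zeta_\pm|^{\Delta_*}}{(\im q)^2}\Big).
\label{temp}
\end{equation}
So $T$ is the Laplace transform of a retarded tempered distribution
\cite{vlad}. It is even in $q$ and satisfies $T(\bar q)=\overline{T(q)}$.
Therefore $W_2=[T(q_0+i0)-T(q_0-i0)]/2\pi i$ is real, odd and causal. At
spacelike $q$ only the denominators have a discontinuity. This gives the
stated $F_2$, and with it the spectral condition and positivity.

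To check the growth, give $q_0$ an imaginary part $0<\eta\le1$. If
$|\re q_0|\le E/2$, then $|\im\zeta_\pm|\ge E\eta$ and
$|\zeta_\pm|\le CE(1+|q|)^2$. From
$|w-\zeta|\ge(w+|\zeta|)|\im\zeta|/2|\zeta|$, each integral in (\ref{T}) is at
most $C|\zeta_\pm|^{\Delta_*}/|\im\zeta_\pm|$. If $|\re q_0|>E/2$, we use
(\ref{temp}) and $E<2|q|$. In both cases
\[
|T|\le CE^{\Delta_*-1}(1+|q|)^{6}\,\eta^{-2}.
\]
Such a bound passes to the boundary values as tempered distributions, and
gives (\ref{growth}).

The function $V=W_2/Q^2$ obtained in the same way from $T/Q^2$ is also causal.
So $F_2$ belongs to the conserved, causal tensor
$[\nu(p_\alpha q_\beta+q_\alpha p_\beta)-q^2p_\alpha p_\beta-\nu^2g_{\alpha\beta}]V$.
For $Q^2,\nu>0$ its transverse and longitudinal parts, $\nu^2V$ and $M^2Q^2V$,
are both nonnegative.

\paragraph{Products with a prescribed density of zeros.}
We discretize a potential in the manner usual in approximation theory
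\cite{st}. Let $\lambda\ge0$ be a measure on the $t$-axis without atoms, whose
mass on unit intervals is bounded. Given $\theta\in[0,1)$, choose one point
$t_i$ at which its distribution function equals $i+\theta$, for each integer
$i$ for which there is such a point. The number of points in any interval $I$
differs from $\lambda(I)$ by at most one. The average over $\theta$ of their
counting measure is $\lambda$.

With signs chosen so that distant factors tend to 1, the Blaschke product
\begin{equation}
\Phi_{\lambda,\theta}(z)=\prod_i\Big(\pm\tanh\frac{z-t_i}2\Big),\qquad
-\ln|\Phi_{\lambda,\theta}(z)|=\sum_i\cG(z-t_i),
\label{Phi}
\end{equation}
is holomorphic in the strip, real on the axis, and at most 1 in modulus. Let
$\cG_\ell=\min(\cG,\ell)$. The superlevel sets of $s\mapsto\cG_\ell(z-s)$ are
intervals, so integration over the level gives
\begin{equation}
\Big|\sum_i\cG_\ell(z-t_i)-\int\cG_\ell(z-s)\,d\lambda(s)\Big|\le\ell .
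\label{disc}
\end{equation}

\paragraph{The construction.}
Assume (c), and redefine $\Delta$ by (\ref{rep}) at every point. The potential
$g=\cG*\mu$ is lower semicontinuous, so $g\le1+\Delta_*$ everywhere. Hence
$\mu$ has no atoms, and has bounded mass on unit intervals. With
$L=\ln(w/w_0)$ we take
\begin{equation}
\rho(w,Q^2)=w^{\Delta_*-1}\int_0^1d\theta\;\Phi_{L\mu/2,\,\theta}(\ln Q)^2 ,
\label{constr}
\end{equation}
which satisfies (\ref{rho}). For real $Q$, Jensen's inequality and
(\ref{disc}) give
\[
e^{-Lg(t)}\le\int_0^1\Phi^2\,d\theta\le e^{2\ell-L(\cG_\ell*\mu)(t)} .
\]
Letting first $L$ and then $\ell$ tend to infinity, we find
$F_2=x^{-\Delta(Q^2)+o(1)}$ at every $Q^2>0$. This completes the proof of
Result 1.

\section{The CKMT intercept at low and high $Q^2$}

Let $v=1.19968\ldots$ solve $v\tanh v=1$, and put
$\beta^2=Q_0^2/(Q_0^2+\Delta_2)$. For $Q_0^2=2$~GeV$^2$ one has
$\beta^2=0.6328$ and $\beta\artanh\beta=0.8640$.

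\medskip\noindent{\bf Result 2.}
\begin{itemize}
\item[(i)] \emph{The least growth of a causal structure function whose
intercept is $\Delta_C$ for all $Q^2$ is}
\begin{equation}
\Delta_0+\delta\,\frac{1+v}2\simeq0.304 .
\label{thr1}
\end{equation}
\item[(ii)] \emph{If the intercept has to be $\Delta_C$ only for
$Q^2<Q_0^2$, and $\beta\artanh\beta\le1$, the least growth is}
\begin{equation}
\Delta_0+\delta\big[\beta^2+\beta(1-\beta^2)\artanh\beta\big]\simeq0.276
\qquad(Q_0^2=2~\mathrm{GeV}^2).
\label{thr2}
\end{equation}
\item[(iii)] \emph{No causal structure function has intercept $\Delta_C$ below
$Q_0^2$ and intercept at most $\Delta_C(Q_0^2)$ on an interval just above it.}
\item[(iv)] \emph{No causal structure function equals $F_2^C$ for all $x$ on
an interval of $Q^2$.}
\end{itemize}

Both thresholds exceed the largest intercept in the range concerned, which is
$\Delta_C(\infty)=0.285$ in (i) and $\Delta_C(Q_0^2)=0.216$ in (ii). Thus the
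rise of the intercept at low $Q^2$ forces a harder behavior elsewhere in the
commutator.

\paragraph{All virtualities.}
An integration by parts turns (\ref{D}) into
$D[\Delta]=\Delta(0)+\PV Q^2\,d\Delta(k^2)/(Q^2-k^2)$. With
$\tau=\frac12\ln(Q^2/\Delta_2)$, partial fractions give
\begin{equation}
D[\Delta_C]=\Delta_0+\frac\delta2\Big(1+\tanh\tau+\frac{\tau}{\cosh^2\tau}\Big).
\label{DC}
\end{equation}
The derivative in $\tau$ is $\delta(1-\tau\tanh\tau)/\cosh^2\tau$. The maximum
is at $\tau=v$ and equals (\ref{thr1}). So (i) follows from Result 1, the
function (\ref{constr}) having the required intercept at every $Q^2$.

\paragraph{Low virtualities only.}
Consider first any intercept of growth $\Delta_*$ that is continuous for
$Q<Q_0$, and let $U(z)=\int\cG(z-s)\,d\mu(s)$. Averages of $\cG$ over short
real intervals are at most $C\cG$. By dominated convergence, $U$ is at each
real point the limit of its local averages. Hence $U=\Delta_*-\Delta$ at every
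point of the slit $0<Q<Q_0$.

The variable $\zeta=\sqrt{Q^2-Q_0^2}$ maps the half-plane $\re Q>0$, cut along
this slit, onto $\re\zeta>0$. Let $\bar\Delta$ be the bounded harmonic
function whose boundary value at $\zeta=i\kappa$ is
$\varphi(\kappa)=\Delta(Q_0^2-\kappa^2)$ for $|\kappa|<Q_0$, and
$\varphi(\kappa)=\Delta_*$ otherwise. The minimum principle gives
$U\ge\Delta_*-\bar\Delta$. Thus, for almost all $Q>Q_0$,
\begin{equation}
\Delta(Q^2)\le\bar\Delta(Q^2)=\Delta_*-\frac2\pi\int_0^{Q_0}
\frac{\zeta\,d\kappa}{\zeta^2+\kappa^2}\,
\big[\Delta_*-\Delta(Q_0^2-\kappa^2)\big].
\label{env}
\end{equation}
Since $U$ and $\Delta_*-\bar\Delta$ agree on the slit, the latter inherits the
mean value inequality there. The tip is removable, so $\Delta_*-\bar\Delta$ is
superharmonic. Conversely, if $\Delta_*-\bar\Delta$ is nonnegative and
superharmonic and $\Delta_*<1$, then $\bar\Delta$ is itself an intercept, by
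(P) and Result 1. The bound (\ref{env}) is therefore attained. For example, if
the intercept has a constant soft value $\Delta_s$ below $Q_0^2$, its fastest
possible rise is
\[
\bar\Delta(Q^2)=\Delta_*-\frac2\pi(\Delta_*-\Delta_s)\arcsin\frac{Q_0}{Q}.
\]

For smooth data, $\Delta_*-\bar\Delta$ is superharmonic exactly when the
inward normal derivative of $\bar\Delta$, which is
$\pi^{-1}\PV d\varphi(\kappa')/(\kappa'-\kappa)$, is nonnegative for
$0<|\kappa|<Q_0$. Take $\Delta=\Delta_C$ and units $Q_0^2+\Delta_2=1$. Then
$\varphi=\Delta_0+\delta-\delta(1-\beta^2)/(1-\kappa^2)$ for $|\kappa|<\beta$.
The jumps at $\kappa'=\pm\beta$ contribute
$2\beta(\Delta_*-\Delta_0)/(\beta^2-\kappa^2)$ to the integral, and the rest
is elementary. The condition becomes $\Delta_*\ge\Delta_0+\delta f(\kappa)$
for $0<\kappa<\beta$, with
\[
f(\kappa)=\frac{1-\beta^2}{\beta}\,\frac{\beta^2-\kappa^2}{1-\kappa^2}
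\left\{\frac{\beta}{1-\beta^2}+\artanh\beta+\frac{2\kappa^2}{1-\kappa^2}
\Big[\artanh\beta-\frac{\artanh(\kappa/\beta)}{\kappa}\Big]\right\}.
\]
The square bracket is at most $\artanh\beta-1/\beta\le0$, and
$(\beta^2-\kappa^2)/(1-\kappa^2)\le\beta^2$. Hence $\sup f=f(0)$, which proves
(ii).

\paragraph{Matching to the QCD evolution.}
Let $\Delta$ be an intercept as in (iii), and $t_0=\ln Q_0$. It is bounded by
Result 1, and for $t<t_0$
\[
D[\Delta](t)=D[\Delta_C](t)+\frac12\int_{t_0}^\infty
\frac{\Delta_C(s)-\Delta(s)}{\sinh^2(s-t)}\,ds .
\]
Near $t_0$ the numerator is at least a positive multiple of $s-t_0$. The
integral therefore tends to $+\infty$ as $t\to t_0$. This violates (b) for
every $\Delta_*$ and proves (iii).

The prescription of \cite{mkp,kmp} is of this type. Its sea and gluon inputs
behave as $x^{-\Delta_C(Q_0^2)}$. The moments of fixed-order splitting and
coefficient functions converge for all $J>1$. Hence
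$\int x^{J-2}F_2\,dx$ still converges after evolution whenever
$J>1+\Delta_C(Q_0^2)$, and the intercept does not increase. No correction that
leaves the intercept unchanged can make this prescription causal.

\paragraph{The formula itself.}
Suppose that (iv) fails, and insert (\ref{wform}) in (\ref{AE}) with
$\nu=(w+Q^2)/2$. The denominators vanish only if
$w+lE^2=(iQ\pm\sqrt l\,E)^2$, which is impossible for $\re Q>0$. The identity
thus continues to the domain $\Omega$ where $\im Q^2>0$ and
$0<\re\Delta_C<2N+1$. This domain is connected and borders the positive axis,
because $\Delta_C$ is a M\"obius map of the upper half-plane onto itself.

Put $w=2E\xi$. The reggeon term contributes $O(E^{\alpha_R-2})$, and dominated
convergence gives in $\Omega$
\[
\lim_{E\to\infty}E^{1-\Delta_C}\cA_E=
N!\,A\,Q^{2N+2}\Big(\frac{2}{Q^2+a}\Big)^{1+\Delta_C}
\int_0^\infty\frac{\xi^{\Delta_C}\,d\xi}{\prod_{l=1}^{N+1}(\xi^2+lQ^2)} .
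\]
The right side is holomorphic and is positive on the positive axis, so its
zeros are isolated. It is therefore nonzero at some point of $\Omega$ with
$\re\Delta_C>\Delta_*$. This contradicts (\ref{bound}) and proves (iv). An
elastic peak at $w=0$ would not help. One value of $E$ shows that its
coefficient is holomorphic in $\Omega$, and it then adds only $O(E^{-2})$.

\section{Causal description of $F_2$ and of its logarithmic slopes}

The function (\ref{constr}) has the right intercept, but not the right
normalization or slopes. We now show that the defect (iv) can be removed while
all of these are kept. A mass gap $m$ in the photon channel can be included,
which makes the photoproduction limit regular.

\medskip\noindent{\bf Result 3.} \emph{Let $0\le m\le2m_\pi$, and suppose that}
\begin{equation}
\Delta_0+\delta+\frac{v-1}2\,\frac{\delta\,\Delta_2}{\Delta_2-m^2}<\Delta_*<1 .
\label{thr3}
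\end{equation}
\emph{There is $\gamma>0$ such that, for every $\varepsilon>0$, there is a
causal structure function $\tilde F_2$ of growth $\Delta_*$ for which
$R=\ln(\tilde F_2/F_2^C)$ satisfies}
\begin{equation}
|R|+\Big|\frac{\partial R}{\partial\ln Q^2}\Big|_x
+(1-x)\Big|\frac{\partial R}{\partial\ln(1/x)}\Big|_{Q^2}
\le\varepsilon\Big(\frac{w_0}w\Big)^\gamma
\label{approx}
\end{equation}
\emph{for all $Q^2>0$ and $w\ge w_0$. At fixed $w$, the function
$\tilde F_2/Q^2$ is holomorphic outside the cut $Q^2\le-m^2$.}
\medskip

For $m=0$ the lower limit in (\ref{thr3}) is (\ref{thr1}), so it cannot be
lowered. For $m=2m_\pi$ it is $0.306$.

\paragraph{The form of the two terms.}
From now on $z=t+iy=\frac12\ln(Q^2+m^2)$, and $D$ is taken in this variable.
We treat $F=F_S$ and $F=F_{NS}$ separately; separate $u$ and $d$ valence terms
would be handled in the same way. By (\ref{wform}),
\begin{equation}
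h(L,z)\equiv\frac{2F}{Q^2(1+Q^2/w)}=e^{L\Delta(z)+r(L,z)},
\label{h}
\end{equation}
where $\Delta=\Delta_C$ or $\Delta=\alpha_R-1$, and $r$ is real on the axis.

For $|y|\le\pi/4$ we have $\re Q^2\ge-m^2$, and $m^2$ is smaller than $a$,
$b$, $c$, $\Delta_2$ and $w_0$. In this strip $\Delta$ and $n$ are bounded,
and their $z$-derivatives are $O(1/(1+|Q^2|))$. The logarithms that they
multiply in $r$ are $O(\ln(2+|Q^2|))$. It follows that $\partial_zr$ and
$\partial_Lr$ are bounded, uniformly in $L\ge0$. Also $\re r$ is bounded
above, since on the axis the powers of $Q^2+a$, $Q^2+b$ and $1+Q^2/w$ in $h$
are negative.

As a function of $Q^2+m^2$, the intercept $\Delta_C$ keeps the form
(\ref{deltac}) and the limit $\Delta_0+\delta$, with $\delta$ replaced by
$\delta\Delta_2/(\Delta_2-m^2)$. By (\ref{DC}), the left side of (\ref{thr3})
is $\sup D[\Delta_C]$. For the reggeon, $D[\Delta]=\alpha_R-1$. In both cases
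the density (\ref{mu}) therefore satisfies $0<c_1\le\mu\le c_2$. Its potential
$U$ equals $g=\Delta_*-\Delta$ on the axis. From (\ref{green}),
\begin{equation}
\pi c_1|y|\le g(t)-U(t+iy)\le\pi c_2|y|,\qquad g\ge\frac{\pi^2c_1}2 .
\label{Ubound}
\end{equation}
Since $\re\Delta(t+iy)=\Delta(t)+O(y^2)$, we can fix $0<y_1<\pi/10$ such that
\begin{equation}
\re\Delta(t+iy)\le\Delta(t)+\frac{\pi c_1}{2}|y|\le\Delta_*
\qquad\text{for }|y|\le2y_1 .
\label{y1}
\end{equation}

\paragraph{Interpolation.}
Let $K\ge1$ be a large parameter. For an integer $j\ge0$ put $\sigma=j+K$. Let
$\Phi_j$ be the product (\ref{Phi}) for the density $j\mu+K$ and $\theta=0$.
The potential of this density is $U_j=jU+\pi K(\pi/2-|y|)$. We apply
(\ref{disc}) twice. First take $\ell=1+\ln\sigma$, for which the truncation
changes the potential by at most $C\sigma e^{-\ell}\le C$. Then take
$\ell=\cG(iy_1)$. The results are
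\begin{equation}
|\Phi_j|\le C\sigma\,e^{-U_j}\ \text{ in the whole strip},\qquad
|\Phi_j|^{-1}\le Ce^{U_j}\ \text{ for }|y|\ge y_1 .
\label{Phib}
\end{equation}
Here and below $C$ does not depend on $j$, $K$ or $L$.

For $|L-j|\le1$ we interpolate $h$ at the zeros of $\Phi_j$, using Hermite's
contour formula \cite{walsh} with a Gaussian convergence factor. Let
$\Gamma_\eta$ be the positively oriented boundary of the strip $|y|<\eta$, and
define
\begin{equation}
I_\eta(z)=\frac1{2\pi i}\int_{\Gamma_\eta}
\frac{h(L,z')}{\Phi_j(z')}\,\frac{e^{-(z'-z)^2}}{z'-z}\,dz',\qquad
H_j=\begin{cases}h-\Phi_jI_{2y_1},&|y|<2y_1,\\[2pt]
-\Phi_jI_{y_1},&y_1<|y|<\pi/2.\end{cases}
\label{H}
\end{equation}
The zeros of $\Phi_j$ are real, so Cauchy's formula gives
$I_{2y_1}-I_{y_1}=h/\Phi_j$ on the overlap. The two definitions therefore
agree. The function $H_j$ is holomorphic in the whole strip and real on the
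axis.

On either contour, (\ref{Ubound}), (\ref{y1}) and (\ref{Phib}) give
\[
\Big|\frac h{\Phi_j}(s+iy)\Big|\le
C\exp\Big[j\Delta_*+\frac{\pi^2K}2+r(L,s)-2\gamma\sigma\Big],\qquad
2\gamma=\pi y_1\min\Big(\frac{c_1}2,1\Big).
\]
The Gaussian absorbs the difference $r(L,s)-r(L,t)\le C|s-t|$. At distance at
least $y_1/2$ from the contour we obtain
\begin{equation}
|I_\eta(t+iy)|\le C\exp\Big[j\Delta_*+\frac{\pi^2K}2+r(L,t)-2\gamma\sigma\Big].
\label{Ib}
\end{equation}
Use the first line of (\ref{H}) for $|y|\le3y_1/2$ and the second line
elsewhere. Since $|\Phi_j|\le1$ and $\re r\le C$, the estimates (\ref{y1}) and
(\ref{Ib}) show that
\begin{equation}
|H_j|\le Ce^{\pi^2K/2}\,e^{j\Delta_*}\quad\text{in the whole strip.}
\label{glob}
\end{equation}

Near the axis the correction is much smaller. On the disc
$|z-t|\le y_1/(2\sigma)$ about a real point $t$, both $U_j$ and $\ln|h|$ vary
by a bounded amount. On this disc, therefore,
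\[
|\Phi_j|\le C\sigma e^{-jg(t)-\pi^2K/2},\qquad
|h|^{-1}\le Ce^{-j\Delta(t)-r(L,t)} .
\]
Multiplying these bounds by (\ref{Ib}) and using $g+\Delta=\Delta_*$, we get
$|H_j/h-1|\le C\sigma e^{-2\gamma\sigma}$. The same estimate holds for
$\partial_L(H_j/h)$, because $H_j$ is linear in $h$ and
$|\partial_Lh|\le C|h|$. Cauchy's inequality on the disc gives
$|\partial_t(H_j/h)|\le C\sigma^2e^{-2\gamma\sigma}$.

\paragraph{The causal model.}
Take a smooth partition of unity $\sum_j\psi(L-j)=1$, with $\psi\ge0$
supported in $(-1,1)$. Put $H=\sum_j\psi(L-j)H_j$ for each of the two terms,
and define
\begin{equation}
\rho=\frac{H_S+H_{NS}}w,\qquad
\tilde F_2=\nu Q^2\rho=F_S\,\frac{H_S}{h_S}+F_{NS}\,\frac{H_{NS}}{h_{NS}} .
\label{final}
\end{equation}
For large $K$ both ratios are positive on the axis. By (\ref{glob}), $\rho$
then satisfies (\ref{rho}), so $\tilde F_2$ is causal with growth $\Delta_*$.

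The derivatives of $\ln(F_S/F_{NS})$ in $t$ and $L$ are $O(1+L)$. Hence
\[
|R|+|\partial_tR|+|\partial_LR|\le C(L+K)^3e^{-2\gamma(L+K)}
\le Ce^{-\gamma(L+K)} .
\]
Finally, the two slopes are given by
\[
\frac{\partial}{\partial\ln Q^2}\Big|_x=\frac{Q^2}{2(Q^2+m^2)}\,\partial_t+\partial_L,
\qquad
(1-x)\frac{\partial}{\partial\ln(1/x)}\Big|_{Q^2}=\partial_L .
\]
A sufficiently large $K$ gives (\ref{approx}), and Result 3 is proved.

For $m>0$ the estimate extends to $\sigma_{\gamma p}^{tot}$. The $\chi^2$ of
$\tilde F_2$ on the data of \cite{km} thus tends to the published value as
$\varepsilon\to0$. The Caldwell slope and the effective intercept tend to
those of the pure CKMT model. Moreover $\tilde F_2=F_2^C[1+O(x^\gamma)]$ at
fixed $Q^2$. The moments of $\tilde F_2$ therefore have an isolated simple
pole at $J=1+\Delta_C(Q^2)$, with exactly the CKMT residue.

\section{Conclusions}

Causality, the spectral condition and positivity allow a Pomeron pole that
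moves with $Q^2$. For $0\le\Delta_*<1$, the intercepts they allow are exactly
those with $D[\Delta]\le\Delta_*$, up to sets of measure zero. The CKMT
intercept is one of them, with the sharp thresholds (\ref{thr1}) and
(\ref{thr2}). The CKMT formula and its matching to fixed-order evolution are
not causal. The function (\ref{final}) is causal, and it keeps the pure CKMT
description of $F_2$, of photoproduction and of the two slopes.

These results have two limitations. First, they concern the linear conditions
on the forward matrix element. Unitarity in the $s$ and $t$ channels has not
been imposed, and we do not claim that QCD realizes every allowed intercept.
Second, the negative statements use the behavior as $x\to0$. They do not
affect the use of an effective power, or of the evolution equations, in the
finite range of $x$ covered by HERA.

\end{document}
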